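\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[a4paper,top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Gm}{{\mathbb{C}^\times}}
\newcommand{\Vu}{V_{\mathrm{u}}}
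\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Hypergeometric local systems in all dimensions and weights]{Realisation of hypergeometric local systems in all dimensions and all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every irreducible hypergeometric local system defined over the rational numbers is the top weight piece of the primitive compactly supported cohomology of the family attached to its gamma vector.
This removes the monodromy assumption from a theorem of Abdelraouf and Gugiatti.
More generally, we compute the whole cohomology of the family as a local system, over the integers and with coefficients in any local system on the ambient torus, and we determine the weight filtration on its primitive part.
The computation also covers the lower-dimensional families obtained by splitting the gamma vector.
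\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\gamma=(\gamma_1,\dots,\gamma_l)$ be a \emph{gamma vector}, that is, a list of $l\geq 3$ nonzero integers with sum zero. It determines two monic polynomials of the same degree $N$:
\[
p_\infty\coloneqq\prod_{\gamma_j<0}(T^{-\gamma_j}-1)\qquad\qquad p_0\coloneqq\prod_{\gamma_j>0}(T^{\gamma_j}-1)
\]
Dividing both by their greatest common divisor leaves $q_\infty=\prod_{k=1}^n(T-e^{2\pi i\alpha_k})$ and $q_0=\prod_{k=1}^n(T-e^{2\pi i\beta_k})$. If $n\geq1$, the solutions of the operator
\[
\prod_{k=1}^n(\theta+\beta_k-1)-t\prod_{k=1}^n(\theta+\alpha_k)\qquad\quad \theta=t\frac{d}{dt}
\]
form an irreducible local system $\HH$ on $U\coloneqq\PP^1\setminus\{0,1,\infty\}$. All irreducible hypergeometric local systems defined over $\QQ$ arise in this way.

The vector $\gamma$ also determines a family of varieties. Put $\Gamma\coloneqq\prod_j\gamma_j^{\gamma_j}$ and $\TT\coloneqq(\Gm)^l/\Gm$, and let
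\begin{equation}\label{eq:pair}
Z\coloneqq(z_1+\dots+z_l=0)\subset\TT\qquad\qquad \pi\coloneqq \Gamma^{-1}z_1^{\gamma_1}\cdots z_l^{\gamma_l}\colon Z\to\Gm
\end{equation}
The fibres $Z_t$ have dimension $\kappa=l-3$, and the restriction $\pi_U$ of $\pi$ over $U$ is smooth. Writing $P$ for the primitive part, the expected relation between the two objects is
\begin{equation}\label{eq:main}
\HH\simeq\gr^W_\kappa PR^\kappa\pi_{U!}\CC
\end{equation}
For $\gamma$ \emph{prime}, meaning $\gcd(\gamma_1,\dots,\gamma_l)=1$, Abdelraouf and Gugiatti \cite{AG} prove \eqref{eq:main} when $\kappa=1$, when $\kappa$ is even, and when one of the two signs occurs only once in $\gamma$. In the remaining cases they have to assume that the local monodromy of $R^\kappa\pi_{U!}\QQ$ at $t=1$ is non-trivial, and they pose the verification of this as a problem. We show that no assumption is needed.

\begin{thm}\label{thm:A}
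The isomorphism \eqref{eq:main} holds for every gamma vector with $n\geq1$, prime or not. In particular, the monodromy assumption of \cite[Theorem 1.1]{AG} is always satisfied.
\end{thm}

The isomorphism \eqref{eq:main} concerns one graded piece, with complex coefficients. We obtain it from a formula for the entire cohomology, which applies to a larger class of families.

A \emph{splitting} of $\gamma$ is a partition of $\{1,\dots,l\}$ into \emph{blocks} $I_1,\dots,I_c$, of sizes $l_a\geq3$, such that $\sum_{j\in I_a}\gamma_j=0$ for all $a$. Given a splitting, we put
\[
\TT\coloneqq\prod_{a=1}^c(\Gm)^{I_a}/\Gm\qquad\qquad Z\coloneqq\Big(\sum_{j\in I_a}z_j=0\ \text{ for all }a\Big)\subset\TT
\]
and define $\pi$ by the same formula as before. The fibres now have dimension $\kappa\coloneqq l-2c-1$. The trivial splitting $c=1$ gives back \eqref{eq:pair}.

Let $A$ be a commutative ring, and let $f_\infty,f_0\in A[T]$ be monic of the same degree $m$, with invertible constant terms. The \emph{Levelt system} $\LL(f_\infty,f_0)$ is the local system on $U$ whose fibre is the module $A[T]_{<m}$ of polynomials of degree less than $m$, and whose monodromies at $\infty$ and $0$ are given by
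\[
h_\infty v=Tv \bmod f_\infty\qquad\qquad h_0^{-1}v=Tv\bmod f_0
\]
The two polynomials are allowed to have common factors.

Local systems on $\TT$ are the same as modules over the group ring
\[
S\coloneqq\ZZ[\pi_1(\TT)]=\ZZ[y_1^{\pm1},\dots,y_l^{\pm1}]\Big/\Big(\prod_{j\in I_a}y_j-1\ :\ a=1,\dots,c\Big)
\]
where $y_j$ is the loop along which $z_j$ turns once counterclockwise. In $S[T^{\pm1}]$, consider the polynomials and the ideal
\[
P_\infty\coloneqq\prod_{\gamma_j<0}(T^{-\gamma_j}-y_j)\qquad P_0\coloneqq\prod_{\gamma_j>0}(T^{\gamma_j}-y_j^{-1})\qquad J\coloneqq\prod_{a=1}^c\big(y_jT^{\gamma_j}-1 : j\in I_a\big)
\]
Each block contains entries of both signs, so $P_\infty,P_0\in J$. Hence $J\cap S[T]_{<N}$ is the fibre of a sub-local system $\JJ\subset\LL(P_\infty,P_0)$.

\begin{thm}\label{thm:B}
Let $\gamma$ be a gamma vector with any splitting.
\begin{enumerate}
\item If $\cL$ is the local system on $\TT$ given by an $S$-module $L$, then
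\[
R^i\pi_{U*}\cL\simeq\Tor^S_{\kappa-i}(\JJ,L)\qquad\text{for all } i
\]
In particular $R^\kappa\pi_{U*}\ZZ\simeq\JJ\otimes_S\ZZ$, and $R^\kappa\pi_{U!}\ZZ$ is its dual.
\item Let $s_a\coloneqq\gcd(\gamma_j:j\in I_a)$ and $\epsilon\coloneqq\prod_a(T^{s_a}-1)$. Then, over $\ZZ$,
\[
PR^\kappa\pi_{U*}\ZZ\simeq\LL(p_\infty/\epsilon,\ p_0/\epsilon)
\]
\end{enumerate}
\end{thm}

For the families of \cite{AG}, part (2) says that the monodromy on the whole of $PH^\kappa(Z_t,\ZZ)$ is given by the companion matrices of $p_\infty/(T-1)$ and $p_0/(T-1)$.

To describe the weights, let $\cL$ be a complex local system on $\TT$ of rank one and finite order, for instance $\cL=\CC$. Then the $y_j$ become roots of unity, and $P_\infty,P_0\in\CC[T]$. Let $m_-(\zeta)$ and $m_+(\zeta)$ be the multiplicities of $\zeta\in\Gm$ as a root of $P_\infty$ and of $P_0$. For $r\geq0$, put
\[
g_r\coloneqq\prod_\zeta(T-\zeta)^{e_r(\zeta)}\qquad e_r\coloneqq\max\Big\{0,\ \min\Big\{m_+,\,m_-,\,\Big\lfloor\frac{m_++m_--r}{2}\Big\rfloor\Big\}\Big\}
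\]
Thus $g_0=\gcd(P_\infty,P_0)$, and $\HH_\cL\coloneqq\LL(P_\infty/g_0,P_0/g_0)$ is an irreducible hypergeometric local system, or zero if $P_\infty=P_0$. We write $\KK_\zeta$ for the rank one local system on $\Gm$ with monodromy $\zeta$ at $0$.

\begin{thm}\label{thm:C}
Let $\gamma$ be a gamma vector with any splitting, and let $\cL$ have rank one and finite order.
\begin{enumerate}
\item The local system $PR^\kappa\pi_{U*}\cL$ is the image of $\JJ\otimes_S\CC$ in the complex Levelt system $\LL(P_\infty,P_0)$. For $r\geq 0$, the step $W_{\kappa+r}$ of its weight filtration consists of the elements divisible by $g_r$.
\item Let $\cE$ be the set of $\zeta\in\Gm$ such that $\{j: y_j\zeta^{\gamma_j}=1\}$ is a block of size three. Then
\[
\gr^W_\kappa R^\kappa\pi_{U!}\cL\simeq\HH_\cL\oplus\bigoplus_{\zeta\in\cE}\KK_{1/\zeta}
\]
\end{enumerate}
\end{thm}

For $\cL=\CC$, part (2) says exactly when $\HH$ is the full top weight piece of a split family. This happens, for example, if $l>3$ and every block of size three is prime. For general $\cL$, it realises hypergeometric local systems that are not defined over $\QQ$. Corollary \ref{cor:range} determines which ones occur.

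\subsection{Motivation and relation to other works}
The isomorphism \eqref{eq:main} goes back to Corti and Golyshev \cite{CG}, who treat the gamma vectors of well-formed weighted projective spaces. Vectors with one negative entry are also studied, in the guise of Dwork families, by Katz \cite{KatzDwork} and Casta\~no Dom\'inguez \cite{CD}. The closest work to ours is \cite{AG}, and a restriction on parity like the one there also appears in \cite[Proposition 3.2(iv)]{Kerr}.

Beukers, Cohen and Mellit \cite{BCM} count the points of $Z_t$ over finite fields. Together with Katz's theory of hypergeometric sheaves \cite{Katz}, this suggests an $\ell$-adic route to Theorem \ref{thm:A}. Point counts see only the semisimplification of a rational local system, whereas Theorem \ref{thm:B} also gives the lattice and all the extensions. Roberts and Rodriguez Villegas \cite{RRV} stress the interest of the full mixed object, and its Hodge numbers are studied in \cite{RV}. We use no Hodge numbers, and we do not describe the Hodge filtration. The idea of lowering the dimension by splitting $\gamma$ comes from \cite{BCM,RRV}.

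Over $\CC$, the cohomology of hypersurfaces in tori is related to GKZ systems \cite{GKZ}. Stienstra \cite{Stienstra} showed the relevance of the cohomology of the torus relative to the hypersurface, which is our main tool. Reichelt and Walther \cite{RW} study weight filtrations on GKZ systems in the normal case. Reducible pairs of companion matrices occur in the work of Tanab\'e and Ueda \cite{TU}. Representations of the shape of $\LL(P_\infty,P_0)$ occur in the work of \v{S}penko and Van den Bergh \cite{SVdB}, who identify them with GKZ monodromy for non-resonant complex parameters. The untwisted families considered here are resonant.

Our proofs borrow three known ideas. The first is Hattori's description of generic hyperplane complements \cite{Hattori}. The second is Levelt's construction of a companion basis \cite[Theorem 3.5]{BH}. The third is the principle that hypergeometric objects on a torus are those of Euler characteristic one, and can be studied through their twists by characters \cite{Katz,GL}.

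\subsection{Sketch of the proofs}
Take $c=1$ for simplicity. For every rank one local system, the cohomology of the pair $(\TT,Z)$ is that of a single cell. The unique critical point of $\pi$ also contributes a single cell, its thimble, which defines a linear form $\lambda$ on the relative cohomology $V$ of a fibre. We compare the two cells after twisting by each $\KK_\zeta$, and find that $\lambda$ kills no eigenvector of $h_0$. This holds over every field, so the translates of $\lambda$ generate the dual of $V$ over $S$. Since $h_1$ fixes $\ker\lambda$, Levelt's construction puts $h_\infty$ and $h_0^{-1}$ in companion form. A'Campo's formula supplies the two polynomials, and Theorem \ref{thm:B} follows.

In particular $h_1\neq1$ as soon as $p_\infty\neq p_0$, whatever the parity of $\kappa$. The Levelt system then has a unique irreducible subsystem, which by semisimplicity is the lowest step of the weight filtration. This gives Theorem \ref{thm:A}. For Theorem \ref{thm:C}, we use the weight of the cell of $(\TT,Z)$ to find the limit weights at $t=0$.

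\subsection*{Structure of the paper}
Section \ref{sec:hyperplanes} deals with one hyperplane in a torus. Section \ref{sec:setup} contains the linear algebra of Levelt systems and the geometry of $\pi$. Theorems \ref{thm:B}, \ref{thm:A} and \ref{thm:C} are proved in Sections \ref{sec:B}, \ref{sec:A} and \ref{sec:C} respectively. The appendix makes Theorem \ref{thm:B} explicit for a family of elliptic curves.

\section{Hyperplanes in algebraic tori}\label{sec:hyperplanes}
In this section $k\geq2$, and
\[
G\coloneqq(\Gm)^k/\Gm\qquad\qquad \Pi\coloneqq(z_1+\dots+z_k=0)\subset G
\]
The facts below are classical, and we prove them in the form that we need. We use freely that a smooth affine variety of dimension $m$ has the homotopy type of a finite CW complex of dimension at most $m$.

\subsection{Cohomology groups}
The next lemma is a version of the theorem of \cite{Hattori}.

\begin{lem}\label{lem:cell}
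Let $\cL$ be a local system on $G$ with fibre $L$. Then $H^i(G,\Pi;\cL)$ is $L$ for $i=k-1$, and is zero otherwise. In particular, $\chi(\Pi)=(-1)^{\dim\Pi}$.
\end{lem}

\begin{proof}
Normalise $z_k=-1$ and put $\sigma=z_1+\dots+z_{k-1}$. Then $G=(\Gm)^{k-1}$ and $\Pi=(\sigma=1)$. The map $(z,s)\mapsto sz$ identifies $\Pi\times\{\re s>0\}$ with $O\coloneqq\{\re\sigma>0\}$, so we may replace $\Pi$ by $O$.

Consider the homotopy equivalence $\arg\colon G\to(S^1)^{k-1}$. The fibre of $O$ over a point $\vartheta$ is the open convex set $\{\rho\in\RR_{>0}^{k-1}:\sum_j\rho_j\cos\vartheta_j>0\}$. It is empty exactly when $\vartheta$ lies in the closed cube $Q\coloneqq[\pi/2,3\pi/2]^{k-1}$. A partition of unity gives a continuous section of $O\to(S^1)^{k-1}\setminus Q$, and $O$ retracts linearly onto it. So the cohomology of $(G,O)$ is that of $(S^1)^{k-1}$ relative to the complement of $Q$. By excision, it is $L$ in degree $k-1$.
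\end{proof}

\begin{cor}\label{cor:aug}
Let $L=\ZZ[\pi_1(G)]$, and let $\mathfrak a\subset L$ be the augmentation ideal. Then $H^i(\Pi,\cL)=0$ for $i\neq k-2$, and the coboundary map identifies $H^{k-2}(\Pi,\cL)$ with $\mathfrak a\subset L=H^{k-1}(G,\Pi;\cL)$.
\end{cor}

\begin{proof}
The Koszul complex shows that $H^*(G,\cL)$ is $L/\mathfrak a$, placed in degree $k-1$. As $H^{k-1}(\Pi,\cL)=0$, the sequence of the pair reduces to $0\to H^{k-2}(\Pi,\cL)\to L\to L/\mathfrak a\to0$.
\end{proof}

\subsection{Weights}\label{sec:weights}
Let $\cL$ be a complex local system of rank one and finite order on a torus. It is an eigensheaf of $[e]_*\CC$, where $[e]$ is a suitable power map. Each cohomology group with coefficients in $\cL$ is therefore an eigenspace of a finite group acting on a rational mixed Hodge structure (MHS). It inherits a weight filtration, and the natural maps are strict for it. On a smooth variety, $H^i$ has weights $\geq i$ and $H^i_c$ has weights $\leq i$ \cite{Deligne}.

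\begin{lem}\label{lem:weight}
Let $\cL$ be such a local system on $G$, with monodromies $y_1,\dots,y_k$. Let $m$ be the number of indices $j$ with $y_j=1$.
\begin{enumerate}
\item If $m=k$, then $H^i(\Pi,\cL)$ is pure of weight $2i$ for all $i$.
\item If $m<k$, then $H^i(\Pi,\cL)\simeq H^{i+1}(G,\Pi;\cL)$ for all $i$.
\item The line $H^{k-1}(G,\Pi;\cL)$ has weight $k-2+m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m=k$, so that $\cL=\CC$. The map of lines $H^{k-1}(G,\Pi)\to H^{k-1}(G)$ is onto, hence bijective. So $H^i(G)\to H^i(\Pi)$ is onto for all $i$. This proves (1), and (3) for $m=k$. If $m<k$, then $H^*(G,\cL)=0$, which proves (2).

We prove (3) for $m<k$ by induction on $m$. Let $m=0$. Then $\Pi$ is the complement of a normal crossing divisor in $\PP^{k-2}$, and $\cL$ has non-trivial monodromy around each component. Hence $H^{k-2}_c(\Pi,\cL)\to H^{k-2}(\Pi,\cL)$ is bijective, and the weight is $k-2$.

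Let $m>0$, and say $y_k=1$. Then $k\geq3$, and $\cL$ extends to the smooth affine variety $\Pi^+\coloneqq(z_1\cdots z_{k-1}\neq0)\subset\PP^{k-2}$. The divisor $\Pi'\coloneqq\Pi^+\setminus\Pi$ is the analogue of $\Pi$ with $k-1$ coordinates. Since $H^{k-1}(\Pi^+,\cL)=0$, the residue map $H^{k-2}(\Pi,\cL)\to H^{k-3}(\Pi',\cL)(-1)$ is onto. By induction, its target is a line of weight $(k-3)+(m-1)+2$.
\end{proof}

\section{Set up}\label{sec:setup}
We take $t_0=1/2$ as base point of $U$. For a local system on $U$, we write $h_0$ and $h_1$ for the transport along the counterclockwise circles of radius $1/2$ centred at $0$ and $1$. We define $h_\infty$ by $h_\infty h_1h_0=1$. It represents the local monodromy at $\infty$.

\subsection{Levelt systems}
Levelt's theorem \cite[Theorem 3.5]{BH} states the following. Suppose that, on a complex local system, $h_1-1$ has rank one and the characteristic polynomials $f_\infty$ of $h_\infty$ and $f_0$ of $h_0^{-1}$ are coprime. Then the local system is isomorphic to $\LL(f_\infty,f_0)$. It follows that
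\begin{equation}\label{eq:dual}
\HH\simeq\LL(q_\infty,q_0)\qquad\qquad(\HH_{\cL^{-1}})^\vee\simeq\HH_\cL
\end{equation}
For the second isomorphism, note that inverting the $y_j$ inverts the roots of $P_\infty$ and $P_0$. We need a variant of Levelt's argument that works over rings and allows common factors.

\begin{lem}\label{lem:levelt}
Let $\VV$ be a local system on $U$ whose fibre $V$ is a finitely generated projective $A$-module of rank $m$. Suppose that $\lambda\colon V\to A$ is a linear form such that
\begin{enumerate}
\item $h_1$ is the identity on $\ker\lambda$;
\item the forms $\lambda\circ h_0^k$, $k\in\ZZ$, generate the dual of $V$.
\end{enumerate}
Then $\VV\simeq\LL(f_\infty,f_0)$, where $f_\infty$ and $f_0$ are the characteristic polynomials of $h_\infty$ and $h_0^{-1}$.
\end{lem}

\begin{proof}
Put $b=h_0^{-1}$. By Cayley--Hamilton, the forms $\lambda,\lambda b,\dots,\lambda b^{m-1}$ generate the dual of $V$, so they are a basis. Let $v\in V$ satisfy $\lambda(b^kv)=0$ for $0\leq k\leq m-2$ and $\lambda(b^{m-1}v)=1$. The matrix $(\lambda(b^{i+k}v))_{0\leq i,k<m}$ has ones on the antidiagonal and zeros above it. Hence $v,bv,\dots,b^{m-1}v$ is a basis of $V$. By (1), $h_\infty=bh_1^{-1}$ agrees with $b$ on its first $m-1$ members. So both operators are companion matrices in this basis.
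\end{proof}

\begin{lem}\label{lem:sub}
Let $f_\infty,f_0$ have degree $m$, and let $g$ be a monic common divisor.
\begin{enumerate}
\item The multiples of $g$ form a subsystem of $\LL(f_\infty,f_0)$ isomorphic to $\LL(f_\infty/g,f_0/g)$. On the quotient, $h_1=1$.
\item Suppose that $A$ is a field, $f_\infty\neq f_0$, and $g=\gcd(f_\infty,f_0)$. Then this subsystem is irreducible, it lies in every nonzero subsystem, and $h_1\neq1$ on it.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The isomorphism is multiplication by $g$. On the quotient $A[T]/(g)$, both $h_\infty$ and $h_0^{-1}$ act as $T$.

(2) The fibre of a nonzero subsystem is an ideal of $A[T]/(f_\infty)$ and also of $A[T]/(f_0)$. So it consists of the multiples of its monic element of least degree, and this element divides both polynomials. It therefore contains the multiples of $g$. Finally, $h_\infty\neq h_0^{-1}$ on $\LL(f_\infty/g,f_0/g)$, because their characteristic polynomials differ.
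\end{proof}

\subsection{The family associated to a split gamma vector}
Fix $\gamma$ and a splitting. We write $\TT=\prod_a\TT^{(a)}$ and $Z=\prod_aZ^{(a)}$, where each pair $(\TT^{(a)},Z^{(a)})$ is as in Section \ref{sec:hyperplanes} with $k=l_a$. If $E$ is a component of a divisor $D$, then $E^\circ$ denotes the set of points of $E$ that lie on no other component. For $c=1$ and $\gamma$ prime, parts (1) and (2) below are close to results of \cite[Sections 2.2 and 3.2]{AG}.

\begin{prop}\label{prop:geometry}
\hfill
\begin{enumerate}
\item The only critical point of $\pi$ is $z=\gamma$. It is non-degenerate and lies over $t=1$.
\item The map $\pi$ extends to a morphism $\bar\pi\colon X\to\PP^1$, where $X$ is smooth and projective and $D\coloneqq X\setminus Z$ has simple normal crossings. Over $\Gm$, the restriction of $\bar\pi$ to each stratum of $D$ is a submersion.
\item The divisor $D$ has components $D_1,\dots,D_l$ such that $\pi$ has order $\gamma_j$ along $D_j$, a small loop around $D_j$ has class $y_j$, and $\chi(D_j^\circ)=(-1)^\kappa$. Every other component $E$ has $\chi(E^\circ)=0$.
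\end{enumerate}
\end{prop}

\begin{proof}
(1) The form $\omega\coloneqq d\log\pi=\sum_j\gamma_j\,dz_j/z_j$ vanishes on the tangent space of $Z$ at $z$ exactly when $\gamma_j/z_j$ is constant on each block. This means that $z=\gamma$ in $\TT$, and $\pi(\gamma)=1$. The Hessian of $\log\pi$ there is the orthogonal sum of the forms induced by $-\sum_{j\in I_a}v_j^2/\gamma_j$. Such a form is non-degenerate on $\CC^{I_a}$, the vector $u=(\gamma_j)_{j\in I_a}$ is isotropic, and the tangent space of $Z^{(a)}$ is $u^\perp/\CC u$. So the Hessian is non-degenerate.

(2) Start from the closure $\prod_a\PP^{l_a-2}$ of $Z$. Its boundary is the simple normal crossing divisor with components $D_j=(z_j=0)$, and $\operatorname{div}\pi=\sum_j\gamma_jD_j$. As long as a component of order $p>0$ meets one of order $-q<0$, choose such a pair with $p+q$ maximal and blow up its intersection. This separates the pair. The exceptional divisor has order $p-q$, so any new pair has a smaller sum. Hence the process stops. The zeros and poles of $\pi$ are then disjoint, and we obtain $\bar\pi$.

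Before blowing up, $\omega$ has nonzero residue along every boundary component. So, as a section of the bundle of logarithmic $1$-forms, it has no zero on the boundary. This bundle pulls back to its analogue under the blow-up of a stratum, so the same holds on $X$. Let $x\in D$ lie over $\Gm$, and choose coordinates centred at $x$ with $D=(w_1\cdots w_r=0)$. Then
\[
\omega=\sum_{i\leq r}w_i\frac{\partial\log\bar\pi}{\partial w_i}\,\frac{dw_i}{w_i}+\sum_{i>r}\frac{\partial\log\bar\pi}{\partial w_i}\,dw_i
\]
The first $r$ coefficients vanish at $x$, so one of the others does not. This is the required submersivity.

(3) A blow-up does not change $E^\circ$ for the components already present. For an exceptional component, $E^\circ$ is a $\Gm$-bundle. The variety $D_j^\circ$ has dimension $\kappa$ and is a product of varieties of the form $\Pi$, so Lemma \ref{lem:cell} gives its Euler characteristic.
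\end{proof}

We cover $\Gm$ by the open sets
\[
B_0\coloneqq\Gm\setminus[1,\infty)\qquad\qquad B_1\coloneqq\{\re t>0\}
\]
The inclusion $B_0\subset\Gm$ is a homotopy equivalence, and $B_{01}\coloneqq B_0\cap B_1$ is contractible. A subscript $B$ or $t$ will denote the part of a space that lies over $B$ or $t$.

By Proposition \ref{prop:geometry}, away from the critical point, vector fields on $\Gm$ lift to vector fields on $X$ tangent to the strata of $D$. The usual arguments of Ehresmann and Lefschetz \cite[Sections 5 and 6]{Lamotke} therefore give:
\begin{itemize}
\item[(F1)] $\pi_U$ is a locally trivial fibration;
\item[(F2)] up to homotopy, $Z_{B_1}$ is obtained from $Z_{B_{01}}$ by attaching one cell of dimension $\kappa+1$;
\item[(F3)] outside a small ball around the critical point, $\pi$ is a trivial fibration over a small disc around $1$.
\end{itemize}

\begin{example}\label{exa:run}
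Let $\gamma=(-6,3,3,-2,1,1)$, and write $\Phi_m$ for the cyclotomic polynomials. Then $p_\infty=\Phi_1^2\Phi_2^2\Phi_3\Phi_6$ and $p_0=\Phi_1^4\Phi_3^2$, so
\[
\alpha=\left(\tfrac16,\tfrac12,\tfrac12,\tfrac56\right)\qquad\qquad\beta=\left(\tfrac13,\tfrac23,1,1\right)
\]
The trivial splitting gives a family of threefolds, for which the result of \cite{AG} is conditional. The splitting into $(-6,3,3)$ and $(-2,1,1)$ gives the curves
\[
256\,x_1^3(1-x_1)^3\,x_2(1-x_2)=t
\]
\end{example}

\subsection{Relative cohomology}\label{sec:relative}
Let $\mu\colon\TT\to\Gm$ be given by the same formula as $\pi$. Its fibres $\TT_t$ have dimension $d\coloneqq\kappa+c$. For $C\subseteq\{1,\dots,c\}$, put
\[
Z^C\coloneqq\prod_{a\in C}Z^{(a)}\times\prod_{a\notin C}\TT^{(a)}\qquad\qquad Y\coloneqq\bigcup_{a=1}^cZ^{\{a\}}
\]
Thus $(\TT,Y)$ is the product of the pairs $(\TT^{(a)},Z^{(a)})$, and $Y=Z$ if $c=1$. If $a\notin C$ and $j\in I_a$, then scaling $z_j$ by $s$ preserves $Z^C$ and multiplies $\mu$ by $s^{\gamma_j}$. Hence:
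\begin{itemize}
\item[(F4)] if $Z^C\neq Z$, then $\mu\colon Z^C\to\Gm$ is a locally trivial fibration.
\end{itemize}

Let $A$ be a commutative $S$-algebra, and let $\cL_A$ be the corresponding local system on $\TT$. Let $\cF$ be the extension by zero of its restriction to $\TT\setminus Y$. There is an exact sequence
\begin{equation}\label{eq:resolution}
0\to\cF\to\cL_A\to\bigoplus_{|C|=1}\cL_A|_{Z^C}\to\bigoplus_{|C|=2}\cL_A|_{Z^C}\to\dots\to\cL_A|_Z\to0
\end{equation}
Put $K\coloneqq R\mu_*\cF$. By (F1), (F4) and \eqref{eq:resolution}, the cohomology sheaves of $K$ are local systems on $U$, with fibres
\[
V^i_A\coloneqq H^i(\TT_{t_0},Y_{t_0};\cL_A)
\]
We write $\VV_A$ for the one in degree $d$, and $V_A\coloneqq V^d_A$.

The sequence \eqref{eq:resolution} gives a morphism $\partial\colon R\pi_*\cL_A[-c]\to K$, the iterated coboundary. We define the \emph{primitive cohomology} $PH^\kappa(Z_{t_0},\cL_A)$ to be the image of $\partial\colon H^\kappa(Z_{t_0},\cL_A)\to V_A$. For $c=1$, this is the cokernel of the restriction map from $H^\kappa(\TT_{t_0},\cL_A)$, as in \cite{AG}. Its Poincar\'e dual, for constant coefficients in a field, is the primitive cohomology with compact support.

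\begin{lem}\label{lem:two-cells}
\hfill
\begin{enumerate}
\item The group $H^i(\Gm,K)=H^i(\TT,Y;\cL_A)$ is $A$ for $i=d+1$, and is zero otherwise.
\item We have $H^i(Z,\cL_S)=0$ for $i\neq\kappa+1$. The map $\partial$ identifies $H^{\kappa+1}(Z,\cL_S)$ with the ideal $\prod_a(y_j-1:j\in I_a)$ of $S$.
\item The map $\partial\colon H^{i-c}(Z,Z_{B_0};\cL_A)\to H^i(\Gm,B_0;K)$ is bijective. Both groups are $A$ for $i=d+1$, and are zero otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) follow from Lemma \ref{lem:cell} and Corollary \ref{cor:aug} by the K\"unneth formula. In (2) we take tensor products over $\ZZ$, over which each augmentation ideal is a free direct summand. For (3), by (F4) the pair $(Z^C,Z^C_{B_0})$ has no cohomology unless $Z^C=Z$. So $\partial$ is bijective, by \eqref{eq:resolution}. By excision its source is $H^{i-c}(Z_{B_1},Z_{B_{01}};\cL_A)$, and we apply (F2).
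\end{proof}

Part (3) lets us define a linear form
\[
\lambda\colon V_A=H^d(B_{01},K)\longrightarrow H^{d+1}(B_1,B_{01};K)=H^{d+1}(\Gm,B_0;K)=A
\]
It is compatible with change of $A$, once the cell in (F2) is fixed. An element of $\ker\lambda$ extends over $B_1$, so it is fixed by $h_1$. Up to sign, $\lambda\circ\partial$ is the analogous coboundary map for $Z$, so its kernel is fixed by $h_1$ too.

By Lemma \ref{lem:two-cells}, the sequence of the pair $(\Gm,B_0)$ shows that $H^i(B_0,K)=0$ for $i\neq d,d+1$, and reduces to
\begin{equation}\label{eq:four}
0\to H^d(B_0,K)\to A\to H^{d+1}(\TT,Y;\cL_A)\to H^{d+1}(B_0,K)\to0
\end{equation}
The map to $A$ is restriction to $V_A$ followed by $\lambda$. Since $B_0$ is homotopy equivalent to a circle, we also have the Wang sequences
\begin{equation}\label{eq:wang}
0\to\coker(h_0-1\mid V_A^{i-1})\to H^i(B_0,K)\to\ker(h_0-1\mid V_A^i)\to0
\end{equation}
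and likewise for the fibration $Z_{B_0}\to B_0$.

\begin{rem}\label{rem:twist}
Let $\zeta\in A^\times$. By \emph{twisting by $\zeta$} we mean changing the $S$-algebra structure of $A$ by $y_j\mapsto y_j\zeta^{\gamma_j}$. This replaces $\cL_A$ by $\cL_A\otimes\mu^*\KK_\zeta$, and $K$ by $K\otimes\KK_\zeta$. As $\KK_\zeta$ is trivial on $B_1$, the modules $V^i_A$ and the form $\lambda$ do not change, while $h_0$ becomes $\zeta h_0$.
\end{rem}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}
The proof rests on two propositions, which are proved at the end of the section.

\begin{prop}\label{prop:cyclic}
The $S$-module $V_S$ is finitely generated and projective, and the forms $\lambda\circ h_0^k$ generate its dual. For every $A$, we have $\VV_A=\VV_S\otimes_SA$ and $V^i_A=0$ for $i\neq d$.
\end{prop}

\begin{prop}\label{prop:charpoly}
The characteristic polynomials of $h_\infty$ and $h_0^{-1}$ on $V_S$ are $P_\infty$ and $P_0$.
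\end{prop}

By Lemma \ref{lem:levelt}, they imply the following.

\begin{cor}\label{cor:relative}
For every commutative $S$-algebra $A$, we have $\VV_A\simeq\LL(P_\infty,P_0)\otimes_SA$. \qed
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) We first treat $L=S$. Write $H^i\coloneqq H^i(Z_{t_0},\cL_S)$. Let $\Lambda$ be the ring $S[T^{\pm1}]$ twisted by $T$. Its structure map $y_j\mapsto y_jT^{\gamma_j}$ is the inclusion followed by an automorphism, so $\Lambda$ is free over $S$. By Lemma \ref{lem:two-cells}(2), the cohomology of $Z$ with coefficients in $\cL_\Lambda$ lies in degree $\kappa+1$, and $\partial$ identifies it with $J\subset\Lambda$.

By Remark \ref{rem:twist}, $H^i(Z_{t_0},\cL_\Lambda)$ is $H^i[T^{\pm1}]$, with monodromy $Th_0$ at $0$. The operator $Th_0-1$ is injective, and its cokernel is $H^i$, on which $T$ acts as $h_0^{-1}$. The same applies to $V^i_S$. So the Wang sequences for $A=\Lambda$ give
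\[
H^{i+1}(Z_{B_0},\cL_\Lambda)=H^i\qquad\qquad H^{i+1}(B_0,K)=V_S^i
\]
Now compare the sequence of the pair $(Z,Z_{B_0})$ with \eqref{eq:four}. We find that $H^i=0$ for $i\neq\kappa-1,\kappa$. Since $V_S^{d-1}=0$, we also get a diagram with exact rows, commutative up to sign:
\[
\begin{tikzcd}
0\ar[r]&H^{\kappa-1}\ar[r]&\Lambda\ar[r]\ar[d,equal]&J\ar[r]\ar[d,hook]&H^\kappa\ar[r]\ar[d,"\partial"]&0\\
&0\ar[r]&\Lambda\ar[r]&\Lambda\ar[r]&V_S\ar[r]&0
\end{tikzcd}
\]
It shows that $H^{\kappa-1}=0$, and that $\partial$ is injective with image $JV_S$. Corollary \ref{cor:relative} identifies $V_S$ with $S[T]_{<N}=S[T^{\pm1}]/(P_0)$, where $T$ acts as $h_0^{-1}$. Since $P_0\in J$, it takes $JV_S$ to $J\cap S[T]_{<N}$. As $\partial$ is a morphism of local systems on $U$, we conclude that $R\pi_{U*}\cL_S\simeq\JJ[-\kappa]$.

For general $L$, the natural map $R\pi_{U*}\cL_S\otimes^{\mathbf L}_SL\to R\pi_{U*}\cL$ is an isomorphism, because the fibres have the homotopy type of finite complexes. This gives the formula. Finally, $H^\kappa_c(Z_t,\ZZ)=H_\kappa(Z_t,\ZZ)$ is torsion-free, being the top homology of a $\kappa$-dimensional complex. So it is the dual of $H^\kappa(Z_t,\ZZ)$.

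(2) By (1), the map $\partial$ with coefficients in $\ZZ$ is obtained from $\JJ\subset\LL(P_\infty,P_0)$ by applying $\otimes_S\ZZ$. Its image is the ideal of $\ZZ[T^{\pm1}]/(p_0)$ generated by the image of $J$. The elements $T^{\gamma_j}-1$, $j\in I_a$, generate the ideal $(T^{s_a}-1)$. So the image consists of the multiples of $\epsilon$, and Lemma \ref{lem:sub}(1) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cyclic}]
Suppose first that $A$ is an algebraically closed field. Let $V^i_A\neq0$. After a twist, $h_0$ has the eigenvalue $1$ on $V^i_A$, so the kernel and the cokernel of $h_0-1$ are both nonzero. By \eqref{eq:wang}, $H^i(B_0,K)$ and $H^{i+1}(B_0,K)$ are both nonzero. This forces $i=d$.

The common kernel of the forms $\lambda\circ h_0^k$ is stable under $h_0$. If it is nonzero, it contains an eigenvector $v$, and after a twist $h_0v=v$. By \eqref{eq:wang}, $v$ lifts to a nonzero element of $H^d(B_0,K)$. This element maps to $\lambda(v)=0$ in $A$, which contradicts \eqref{eq:four}. So the forms span the dual of $V_A$.

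Now let $A$ be arbitrary. There is a bounded complex of finitely generated free $S$-modules whose tensor product with any $A$ computes the $V_A^i$. By the first paragraph, its reduction at each maximal ideal of $S$ has cohomology only in degree $d$. So it is quasi-isomorphic to a finitely generated projective module placed in degree $d$. This gives the assertions on projectivity, base change and vanishing. The assertion on $\lambda$ follows from the second paragraph by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:charpoly}]
Since $S$ is a Laurent polynomial ring over $\ZZ$, it suffices to treat $A=\CC$ for a Zariski dense set of characters of $\pi_1(\TT)$. Let $G_a$ be the identity component of the kernel of the character $\prod_{j\in I_a}z_j^{\gamma_j}$ of $\TT^{(a)}$. It has dimension $l_a-2\geq1$, so we may assume that $\cL\coloneqq\cL_\CC$ is non-trivial on every $G_a$. If $a\notin C$, then $Z^C_t$ is a principal $G_a$-bundle, so $H^*(Z^C_t,\cL)=0$. By \eqref{eq:resolution} and Proposition \ref{prop:cyclic}, $H^*(Z_{t_0},\cL)$ is $V_\CC$, placed in degree $\kappa$.

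We apply A'Campo's formula \cite{ACampo}, in its version with coefficients (see \cite[Section 6.1]{Dimca} or \cite{MT}), to the morphism $\bar\pi$ of Proposition \ref{prop:geometry}. It states that
\[
\prod_i\det\big(T-h_0\mid H^i(Z_{t_0},\cL)\big)^{(-1)^i}=\prod_{E\subset\bar\pi^{-1}(0)}(T^{m_E}-y_E)^{\chi(E^\circ)}
\]
Here $m_E$ is the order of $\pi$ along the component $E$, and $y_E$ is the monodromy of $\cL$ around it. (At a point on two or more components of $D$, the Milnor fibre in $Z$ is homotopic to a union of tori of positive dimension, and contributes the factor $1$.)

By Proposition \ref{prop:geometry}(3), we get $\det(T-h_0)=\prod_{\gamma_j>0}(T^{\gamma_j}-y_j)$ on $V_\CC$. Equivalently, $\det(T-h_0^{-1})=P_0$. The same formula for $1/\pi$ gives $\det(T-h_\infty)=P_\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}
In this section and the next, $A=\CC$ and $\cL=\cL_\CC$ has finite order. We drop the subscript $A$, and identify $V$ with $\CC[T]_{<N}$ by Corollary \ref{cor:relative}. Let $V^\circ\subset V$ consist of the multiples of $g_0=\gcd(P_\infty,P_0)$. By Lemma \ref{lem:sub}, it is the fibre of a subsystem isomorphic to $\HH_\cL$.

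In the sense of Section \ref{sec:weights}, $\partial\colon R^\kappa\pi_{U*}\cL\to\VV$ is an eigencomponent of a morphism of admissible graded-polarisable variations of MHS \cite{Saito}. Hence the weight filtrations consist of sub-local systems, and $\partial$ is strict. Their graded pieces are semisimple, by Deligne's theorem \cite[Th\'eor\`eme 4.2.6]{Deligne}.

\begin{prop}\label{prop:pure}
Suppose that $P_\infty\neq P_0$. Then $W_{\kappa-1}V=0$ and
\[
W_\kappa V=W_\kappa PH^\kappa(Z_{t_0},\cL)=V^\circ
\]
\end{prop}

\begin{proof}
Let $W_sV$ be the first nonzero step of the weight filtration. It is semisimple, and by Lemma \ref{lem:sub}(2) each of its irreducible summands equals $V^\circ$. So $W_sV=V^\circ$.

By the proof of Theorem \ref{thm:B}, the image of $\partial$ consists of the multiples of a generator of the ideal $J\,\CC[T^{\pm1}]$. This generator divides $P_\infty$ and $P_0$, so the image contains $V^\circ$. As $H^\kappa(Z_{t_0},\cL)$ has weights $\geq\kappa$, we get $s\geq\kappa$.

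Since $h_1\neq1$ on $V^\circ$, there is $x\in H^\kappa(Z_{t_0},\cL)$ with $\partial(h_1x-x)\neq0$. Move the base point close to $1$. By (F3), the class $h_1x-x$ restricts to zero outside a compact subset of the fibre. So it comes from $H^\kappa_c$, and lies in $W_\kappa$. Hence $W_\kappa V\neq0$, and $s=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $c=1$ and $\cL=\CC$. By Proposition \ref{prop:pure} and \eqref{eq:dual}, $W_\kappa PR^\kappa\pi_{U*}\CC$ is isomorphic to $\HH$, and $\HH$ is self-dual. By Poincar\'e duality, the dual of $W_\kappa PR^\kappa\pi_{U*}\CC$ is $\gr_\kappa^WPR^\kappa\pi_{U!}\CC$. This proves \eqref{eq:main}. The last assertion follows because $h_1\neq1$ on $\HH$.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}
Let $\Vu\subset V$ be the generalised eigenspace of $h_0$ for the eigenvalue $1$, and let $\nu\coloneqq\log h_0$ on $\Vu$. The limit MHS at $t=0$ gives $\Vu$ a second weight filtration $M$. We use the following properties of it \cite{SZ,Saito}.
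\begin{itemize}
\item[(H1)] $M$ is the monodromy filtration of $\nu$ relative to $W$. In particular, if $\nu$ vanishes on $\gr^W_s\Vu$, then $\gr_s^W\Vu$ is pure of weight $s$ for $M$.
\item[(H2)] The map $\nu\colon\Vu\to\Vu(-1)$ is strict for $M$.
\item[(H3)] The map $H^{d+1}(\TT,Y;\cL)\to H^{d+1}(B_0,K)=(\Vu/\nu\Vu)(-1)$ in \eqref{eq:four} is strict for $W$ on the source and $M$ on the target.
\end{itemize}
The maps in (H2) and (H3) are eigencomponents of morphisms of MHS. For (H3), this holds because the stalk at $0$ of the direct image of $K$ to $\CC$ is, up to shift, the cone of $\nu$ on the unipotent nearby cycles, as a complex of mixed Hodge modules \cite[2.23--2.24]{Saito}.

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
The first assertion is contained in the proof of Theorem \ref{thm:B}. Since $\partial$ is strict, it remains to prove that
\begin{equation}\label{eq:W}
W_{\kappa+r}V=\{v\in V: g_r\text{ divides }v\}\qquad\text{for }r\geq0
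\end{equation}
Both sides are stable under $h_0$. So we may compare them on the generalised eigenspace of $h_0^{-1}$ for each root $\zeta$ of $P_0$. This $\zeta$ is a root of unity, and twisting by it does not change $W$. We may thus assume that $\zeta=1$. Then
\[
\Vu\simeq\CC[T]/(T-1)^{m_+}
\]
and $\nu^k\Vu$ is the ideal generated by $(T-1)^k$. These ideals are the only $\nu$-stable subspaces. Hence each line $\ell_k\coloneqq\nu^k\Vu/\nu^{k+1}\Vu$, for $0\leq k<m_+$, has a weight for $W$ and a weight for $M$.

Exactly $m_++m_-$ of the $y_j$ are equal to $1$. By Lemma \ref{lem:weight}(3) and the K\"unneth formula, the line $H^{d+1}(\TT,Y;\cL)$ has weight $\kappa+1+m_++m_-$. By \eqref{eq:four} it maps onto $\ell_0(-1)$. So (H3) gives the $M$-weight of $\ell_0$, and then (H2) shows that the $M$-weight of $\ell_k$ is
\begin{equation}\label{eq:Mweight}
\kappa+m_++m_--1-2k
\end{equation}

Let $m\coloneqq\min\{m_+,m_-\}$, so that $V^\circ\cap\Vu=\nu^m\Vu$. If $k\geq m$, then $\ell_k$ has $W$-weight $\kappa$, by Proposition \ref{prop:pure}. Let $k<m$, and let $s$ be the $W$-weight of $\ell_k$. The subspace $V^\circ$ is a step of $W$, or zero, so $\gr^W_sV$ is a subquotient of $V/V^\circ$. By Lemma \ref{lem:sub}(1), $h_1=1$ on it. As it is semisimple, $h_0$ is diagonalisable on it. By (H1), $s$ equals \eqref{eq:Mweight}.

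Therefore $W_{\kappa+r}\Vu=\nu^e\Vu$, where $e$ is the number of integers $0\leq k<m$ such that $m_++m_--1-2k>r$. This number is $e_r(1)$, which proves \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Replacing $\cL$ by $\cL^{-1}$ inverts the elements of $\cE$. By Poincar\'e duality and \eqref{eq:dual}, it is then enough to prove the stated formula for $W_\kappa R^\kappa\pi_{U*}\cL$.

This local system is semisimple. By Proposition \ref{prop:pure}, or by \eqref{eq:W} if $P_\infty=P_0$, the map $\partial$ sends its fibre onto $V^\circ$. Let $F$ be the kernel. It lies in $\ker(\lambda\circ\partial)$, so $h_1=1$ on $F$, and $F$ is the fibre of a direct sum of local systems $\KK_{1/\zeta}$. Each such $\zeta$ is a root of unity, by the local monodromy theorem. After a twist, we are reduced to showing that $F^{h_0}$ has dimension one if $1\in\cE$, and is zero otherwise.

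Let $\rho\colon H^\kappa(Z,\cL)\to H^\kappa(Z_{t_0},\cL)$ be the restriction map. By the sequence of the pair $(Z,Z_{B_0})$ and the Wang sequence, its image is $\ker(h_0-1)\cap\ker(\lambda\circ\partial)$. By Proposition \ref{prop:cyclic}, $\lambda$ kills no eigenvector of $h_0$, so this image equals $\ker(h_0-1)\cap\ker\partial$. By strictness,
\[
F^{h_0}=\rho\big(W_\kappa H^\kappa(Z,\cL)\big)
\]
The K\"unneth formula gives
\[
W_\kappa H^\kappa(Z,\cL)=\bigoplus_{i_1+\dots+i_c=\kappa}\ \bigotimes_{a=1}^cW_{i_a}H^{i_a}(Z^{(a)},\cL)
\]
Since $\kappa=\dim Z-1$, a nonzero summand has $i_a=l_a-3$ for one index $a$, and $i_b=l_b-2$ for all $b\neq a$. We now apply Lemma \ref{lem:weight}. The factor of index $a$ is nonzero exactly when $l_a=3$ and $y_j=1$ for all $j\in I_a$. A factor of index $b\neq a$ is nonzero exactly when $y_j\neq1$ for all $j\in I_b$. In both cases the factor is a line. So $W_\kappa H^\kappa(Z,\cL)$ is a line if $1\in\cE$, and is zero otherwise.

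It remains to see that $\rho$ is injective if $1\in\cE$. In this case $H^{\kappa-1}(Z,\cL)=0$, by Lemma \ref{lem:weight}(2) and the K\"unneth formula. By Lemma \ref{lem:two-cells}(3), $H^{\kappa-1}(Z_{B_0},\cL)=0$, and $H^\kappa(Z,\cL)$ injects into $H^\kappa(Z_{B_0},\cL)$. By the Wang sequence, $h_0-1$ is injective on $H^{\kappa-1}(Z_{t_0},\cL)$, hence bijective. So $H^\kappa(Z_{B_0},\cL)$ injects into $H^\kappa(Z_{t_0},\cL)$.
\end{proof}

\begin{example}[Example \ref{exa:run} continued]
For the family of threefolds, Theorem \ref{thm:B} gives
\[
PR^3\pi_{U*}\ZZ\simeq\LL(\Phi_1\Phi_2^2\Phi_3\Phi_6,\ \Phi_1^3\Phi_3^2)
\]
We have $g_0=g_1=\Phi_1^2\Phi_3$, $g_2=\Phi_1^2$ and $g_3=\Phi_1$. So the graded pieces of weights $3,5,6$ have ranks $4,2,1$, and the first of them is $\HH$.

For the family of curves, $\cE$ consists of the two primitive cube roots of unity. The pure part thus has rank $4+2$. This agrees with the genus: writing $w=x_1(1-x_1)$, the curve is birational to $v^2=w(w^3-t/64)$, which has genus three.
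\end{example}

We close with two consequences.

\begin{cor}\label{cor:range}
Let $\HH'$ be an irreducible hypergeometric local system with rational parameters $\alpha,\beta$, not necessarily defined over $\QQ$. Then $\HH'\simeq\gr^W_\kappa R^\kappa\pi_{U!}\cL$, for some $\gamma$ and some $\cL$ of rank one and finite order, if and only if $2\sum_k(\alpha_k-\beta_k)\in\ZZ$.
\end{cor}

\begin{proof}
Put $a_k=e^{2\pi i\alpha_k}$ and $b_k=e^{2\pi i\beta_k}$. The condition says that $\eta\coloneqq\prod_{k=1}^n a_k/b_k$ is $\pm1$. It is necessary, since by Theorem \ref{thm:C}(2) we must have $\HH'\simeq\HH_\cL$, and then $\eta=P_\infty(0)/P_0(0)=(-1)^l$.

Conversely, let $\gamma$ consist of $n$ entries $-1$ followed by $n$ entries $1$, and let $y=(a_1,\dots,a_n,b_1^{-1},\dots,b_n^{-1})$. If $\eta=-1$, append $(-2,1,1)$ to $\gamma$ and $(1,1,-1)$ to $y$. If $\eta=1$, then $n\geq2$ by irreducibility. In both cases $\prod_jy_j=1$ and $l\geq4$. For the trivial splitting we get $\cE=\emptyset$ and $\HH_\cL\simeq\HH'$.
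\end{proof}

\begin{cor}
Let $n\geq1$. Let $\VV_\ZZ$ come from a splitting of $\gamma$ into $c$ blocks, and let $\VV'_\ZZ$ come from the trivial splitting. Then $\VV'_\ZZ\simeq\VV_\ZZ(1-c)$ as integral variations of MHS.
\end{cor}

\begin{proof}
By Corollary \ref{cor:relative}, the two integral local systems are isomorphic. An endomorphism of $\VV_\CC$ acts on $V^\circ$ by a scalar. After subtracting this scalar, $h_1=1$ on its image, so the image is zero by Lemma \ref{lem:sub}. Hence the space of morphisms $\VV_\QQ\to\VV'_\QQ$ is a line. By the theorem of the fixed part \cite[Proposition 4.19]{SZ}, this line is a sub-MHS of $\operatorname{Hom}(\VV_t,\VV'_t)$ for all $t\in U$. So the isomorphism respects the MHS up to a Tate twist, which is found by comparing the lowest weights.
\end{proof}

\section*{Appendix. The integral local system in an example}
Let $\gamma=(-3,1,1,1)$, so that $Z_t$ is an elliptic curve with three punctures. The ideal $J$ is generated by the regular sequence $u_j\coloneqq y_jT-1$, $j=2,3,4$, and
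\[
P_0=y_1u_2u_3u_4\qquad\quad P_\infty-P_0=y_1(u_2+u_3+u_4+u_2u_3+u_2u_4+u_3u_4)
\]
By Theorem \ref{thm:B}, $H^1(Z_t,\ZZ)=J/(P_0)\otimes_S\ZZ$. The Koszul relations say that $w\coloneqq(T-1)u_j$ is independent of $j$, and the relation $P_0=0$ says that $Tw=w$. So $u_2,u_3,u_4,w$ is a basis. Put $s\coloneqq u_2+u_3+u_4$. Then $P_\infty-P_0$ has class $s+3w$, and the monodromy is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
 & $h_0^{-1}$ & $h_1$ & $h_\infty$\\
\hline
$u_j$ & $u_j+w$ & $u_j$ & $u_j+w$\\
\hline
$w$ & $w$ & $w+s$ & $-2w-s$\\
\hline
\end{tabular}
\end{center}
The pure part $W_1$ is spanned by $s$ and $w$. On it, $h_1$ is a primitive transvection, $h_0$ is the cube of one, and $h_\infty$ has order three. This matches the Kodaira types $I_1$, $I_3$ and $IV^*$ of the singular fibres of the family.

The primitive quotient $\LL(\Phi_3,\Phi_1^2)$ is obtained by setting $u_2=u_3=u_4$. It contains $W_1$ with index three, and on it $h_1$ is trivial modulo $3$. So the pure part and the primitive quotient, which agree over $\QQ$, are not isomorphic over $\ZZ$.

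\end{document}
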